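\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\ccone}{\overline{\mathcal{C}}}
\newcommand{\ext}{\Omega^{\mathcal{C}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Rigidity for the $p$-Laplace equation in convex cones]{A short proof of rigidity for the exterior $p$-Laplace problem in convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma, Yang and Yin proved that a hypersurface meeting the boundary of a convex cone orthogonally is a spherical cap if its $p$-capacitary potential, $1<p<n$, has constant normal derivative on it. We give a short proof of their theorem. A two-point maximum principle shows directly that a suitable power of the potential is $1$-Lipschitz, and a Poho\v{z}aev identity and a volume count finish the argument. No gradient regularity at the edge, asymptotic expansion, $P$-function computation or isoperimetric inequality is needed.
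\end{abstract}

\maketitle

\section{Introduction}

Serrin \cite{Se} showed by moving planes that only balls have a torsion function with constant normal derivative. Weinberger \cite{Wei} gave a second proof, based on a $P$-function and an integral identity. The corresponding theorem for the $p$-capacitary potential in an exterior domain is due to Reichel \cite{R}. Proofs in Weinberger's style were found by Garofalo and Sartori \cite{GS} for star-shaped domains, building on work of Payne and Philippin \cite{PP}, and by Poggesi \cite{P} in general.

In convex cones, interior problems were studied by Pacella and Tralli \cite{PT} and by Ciraolo and Roncoroni \cite{CR}. The exterior problem was solved by Ciraolo and Li \cite{CL} for $p=n$, and by Ma, Yang and Yin \cite{MYY} for $1<p<n$. This paper gives a simpler proof of the last result.

Let $n\ge 2$, $1<p<n$ and
$$k:=\frac{n-p}{p-1}.$$
Let $\cone\subset\R^n$ be an open convex cone with vertex at the origin $O$, such that $\partial\cone\setminus\{O\}$ is smooth. Let $\Omega$ be a bounded $C^{2,\alpha}$ domain containing $O$. Put
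$$\Sigma:=\partial\Omega\cap\cone,\qquad \ext:=\cone\setminus\overline\Omega,\qquad \Gamma:=\partial\cone\setminus\overline\Omega,$$
and write $\nu$ and $\nu_\Gamma$ for the outer unit normals of $\Omega$ and $\cone$. The standing hypotheses are those of \cite{MYY}: the set $\ext$ is connected, and $\overline\Sigma=\partial\Omega\cap\ccone$ is a hypersurface whose boundary, the \emph{edge} $\partial\Sigma=\partial\Omega\cap\partial\cone$, satisfies
\begin{equation}\label{orth}
\langle\nu,\nu_\Gamma\rangle=0\quad\text{on }\partial\Sigma .
\end{equation}

We consider the problem
\begin{equation}\label{pde}
\left\{
\begin{aligned}
&\Delta_p u:=\divg(|\nabla u|^{p-2}\nabla u)=0 &&\text{in }\ext,\\
&u=1 &&\text{on }\Sigma,\\
&\langle\nabla u,\nu_\Gamma\rangle=0 &&\text{on }\Gamma,\\
&u(x)\to0 &&\text{as }|x|\to\infty,
\end{aligned}\right.
\end{equation}
together with the condition
\begin{equation}\label{over}
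|\nabla u|=C\quad\text{on }\Sigma,
\end{equation}
where $C>0$ is a constant. A \emph{weak solution} of \eqref{pde} belongs to $W^{1,p}(\ext\cap B_r)$ for every $r$, has trace $1$ on $\Sigma$, tends to $0$ at infinity, and satisfies
\begin{equation}\label{weak}
\int_{\ext}|\nabla u|^{p-2}\langle\nabla u,\nabla\varphi\rangle\,dx=0
\end{equation}
for all $\varphi\in W^{1,p}(\ext)$ that have bounded support and vanish on $\Sigma$. Such a solution is $C^1$ up to $\Sigma$ (Lemma \ref{reg}), so \eqref{over} has a pointwise meaning.

Direct differentiation gives the following solutions.

\begin{proposition}[Model]\label{model}
Let $R=k/C$, and let $z$ be a point with $\cone+\R z=\cone$, for example $z=O$. If $\overline\Sigma=\partial B_R(z)\cap\ccone$, then
\begin{equation}\label{radial}
u(x)=\Big(\frac{R}{|x-z|}\Big)^{k}
\end{equation}
solves \eqref{pde} and \eqref{over}.
\end{proposition}

The theorem of \cite{MYY} says that there are no others.

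\begin{theorem}\label{main}
Under the hypotheses above, \eqref{pde} and \eqref{over} have a weak solution $u$ if and only if $\overline\Sigma=\partial B_R(z)\cap\ccone$, with $R$ and $z$ as in Proposition \ref{model}. In that case $u$ is given by \eqref{radial}. Moreover, $z=O$ unless $\cone$ is a half-space or $\R^n$.
\end{theorem}

\begin{remark}
(i) The statement in \cite{MYY} has $z=O$, since cones containing a line are set aside there. For a half-space and for $\R^n$, translations show that the centre cannot be prescribed. Our proof covers these two cones as well.

(ii) As observed in \cite{MYY}, condition \eqref{orth} follows from the boundary conditions when $u\in C^1(\ccone\setminus\Omega)$. So the corollary stated there for such solutions is also recovered.
\end{remark}

The proofs in \cite{P} and \cite{MYY} rest on two facts about $\Sigma$ and its mean curvature $H$:
$$H\ge\frac{n-1}{R},\qquad R\,\HH^{n-1}(\Sigma)=n\,\HH^n(\Omega\cap\cone).$$
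We keep this outline. The expensive part of \cite{MYY}, which is the only earlier proof in cones that we know, is the first fact. It is obtained from a differential inequality for $P=|\nabla u|^p u^{-p(n-1)/(n-p)}$. To apply the maximum principle to $P$, the authors prove that $u$ is $C^1$ up to the edge, derive the asymptotic expansion of $u$ and $\nabla u$, express its coefficient through a capacity, and compare the value of $P$ at infinity with its value on $\Sigma$ by the isoperimetric inequality in cones.

We replace all of these steps by one estimate, Theorem \ref{lip}: after scaling, the function $u^{-1/k}$ is $1$-Lipschitz. Its proof is the second derivative test for a function of two points, and at the edge and at infinity it needs only the continuity of $u$. The estimate also supplies the bounds required for the second fact. The only results we quote are local regularity away from the edge, Hopf's maximum principles and the area formula.

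Several of the ideas come from earlier work. Two-point functions as a substitute for $P$-functions were developed by Andrews and Clutterbuck \cite{AC} and by Andrews and Xiong \cite{AX}. Moving the two points at different speeds is a device used in \cite[Section 4]{AX}, and the quadratic penalty is standard for viscosity solutions \cite{CIL}. For $\cone=\R^n$, the bound on $|\nabla u^{-1/k}|$ is known through the $P$-function \cite{GS,FMP}, and $P$-function bounds have been proved without asymptotic expansions on manifolds \cite{BFM}. The volume count is that of Montiel and Ros \cite{MR}; for free boundary versions see \cite{JWXZ}. Our contribution is a form of the two-point argument that handles the edge, the cone and infinity together.

Section \ref{sec2} collects elementary facts. Section \ref{sec3} proves the Lipschitz estimate, and Section \ref{sec4} deduces Theorem \ref{main}.

\section{Preliminaries}\label{sec2}

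\subsection{Convexity and orthogonality}

Since $\cone$ is a convex cone, every $y\in\partial\cone\setminus\{O\}$ satisfies
\begin{equation}\label{convex}
\langle y,\nu_\Gamma(y)\rangle=0,\qquad \langle x-y,\nu_\Gamma(y)\rangle\le0\quad\text{for }x\in\ccone,
\end{equation}
and the inequality is strict for $x\in\cone$.

For $y\in\partial\cone\setminus\Omega=\Gamma\cup\partial\Sigma$ we fix a $C^1$ curve $\gamma_y:[0,t_0)\to\ccone$ with $\gamma_y(0)=y$ and $\gamma_y'(0)=-\nu_\Gamma(y)$. If $y\in\Gamma$ we take a segment. If $y\in\partial\Sigma$ we take a curve in $\overline\Sigma$, which is possible by \eqref{orth}. By \eqref{convex},
\begin{equation}\label{closer}
\frac{d}{dt}\Big|_{t=0}|\gamma_y(t)-x|^2\le0\quad\text{for }x\in\ccone,\text{ with strict inequality for }x\in\cone.
\end{equation}

\subsection{Comparison and local regularity}

Let $d(x):=\dist(x,\overline\Sigma)$, and fix $\rho$ with $\overline\Omega\subset B_\rho(O)$.

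\begin{lemma}\label{barrier}
Let $u$ be a weak solution of \eqref{pde}, and let $z\in\Omega\cap\ccone$. Then
$$\Big(\frac{d(z)}{|x-z|}\Big)^k\le u(x)\le\min\Big\{1,\Big(\frac{\rho}{|x|}\Big)^k\Big\}\quad\text{in }\ext .$$
\end{lemma}

\begin{proof}
The function $U$ on the left is $p$-harmonic away from $z$. It satisfies $U\le1$ on $\Sigma$, and $\langle\nabla U,\nu_\Gamma\rangle\le0$ on $\Gamma$ by \eqref{convex}. For $\varepsilon>0$ the function $\varphi=(U-u-\varepsilon)_+$ is admissible in \eqref{weak}, so
$$\int_{\ext}\big\langle|\nabla U|^{p-2}\nabla U-|\nabla u|^{p-2}\nabla u,\nabla\varphi\big\rangle\,dx
=\int_\Gamma\varphi\,|\nabla U|^{p-2}\langle\nabla U,\nu_\Gamma\rangle\,d\HH^{n-1}\le0 .$$
The map $\xi\mapsto|\xi|^{p-2}\xi$ is strictly monotone. Hence $\nabla\varphi=0$, and so $\varphi=0$. Letting $\varepsilon\to0$ gives $U\le u$. For the upper bounds, use $\varphi=(u-U-\varepsilon)_+$ with $U=1$ and with $U=(\rho/|x|)^k$. In both cases the boundary term vanishes.
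\end{proof}

In particular $0<u\le1$, so the classical local theory applies. The first assertion below follows from \cite{DiB} and \cite[Theorems 1 and 2]{Lie}, and the second from Schauder theory \cite[Chapter 6]{GT}. Neither says anything about the edge.

\begin{lemma}\label{reg}
A weak solution of \eqref{pde} is of class $C^{1,\beta}$, for some $\beta>0$, near each point of $\ext\cup\Sigma\cup\Gamma$, and satisfies the boundary conditions on $\Sigma$ and $\Gamma$ pointwise. It is of class $C^2$ near each point of $\ext\cup\Sigma$ at which $\nabla u\ne0$.
\end{lemma}

For $\varepsilon\ge0$ let $w=(u+\varepsilon)^{-1/(k+\varepsilon)}$. Substituting $u+\varepsilon=w^{-(k+\varepsilon)}$ in $\Delta_pu=0$ gives $\Delta_pw=m|\nabla w|^p/w$ wherever $\nabla w\neq0$, with $m=(p-1)(k+\varepsilon+1)$. In an orthonormal basis whose last vector is $\nabla w/|\nabla w|$, this reads
\begin{equation}\label{weq}
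\sum_{i<n}w_{ii}+(p-1)w_{nn}=m\,\frac{|\nabla w|^2}{w},\qquad m=n-1+(p-1)\varepsilon .
\end{equation}

\section{Continuity and Lipschitz estimate}\label{sec3}

Let $u$ be a weak solution of \eqref{pde}. From now on we extend it by $1$ to $\overline\Omega\cap\ccone$.

\begin{lemma}\label{cont}
The function $u$ is uniformly continuous on $\ccone$.
\end{lemma}

\begin{proof}
By Lemma \ref{reg} and the decay at infinity, it suffices to prove continuity at a point $y\in\partial\Sigma$. By \eqref{orth} there is a $C^1$ curve $z_t$ in $\partial\cone$ that starts at $y$ with velocity $-\nu(y)$. For small $t>0$ we have $z_t\in\Omega$, $|y-z_t|=t+o(t)$ and $d(z_t)\ge\dist(z_t,\partial\Omega)=t+o(t)$. Lemma \ref{barrier} gives $\liminf_{x\to y}u(x)\ge(d(z_t)/|y-z_t|)^k$, and the right side tends to $1$ as $t\to0$. Since $u\le1$, the lemma follows.
\end{proof}

\begin{theorem}[Lipschitz estimate]\label{lip}
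If $|\nabla u|\le k$ on $\Sigma$, then $v:=u^{-1/k}$ is $1$-Lipschitz on $\ccone$.
\end{theorem}

\begin{proof}
It suffices to prove that $w=(u+\varepsilon)^{-1/(k+\varepsilon)}$ is $1$-Lipschitz for every $\varepsilon>0$. This function is bounded and uniformly continuous, and it equals its minimum $w_0>0$ on $\overline\Omega\cap\ccone$. On $\Sigma$ we have $|\nabla w|<\theta:=k/(k+\varepsilon)<1$. Hence $w$ is $\theta$-Lipschitz near each point of $\Sigma\cup(\Omega\cap\ccone)$.

Set
$$\mu:=\inf_{x,y\in\ccone}\frac{w(y)+|x-y|}{w(x)}\in(0,1].$$
We must show that $\mu=1$. Suppose that $\mu<1$.

\textbf{Step 1:} We find two points at which the infimum is almost attained.

The function $F(x,y):=\mu w(x)-w(y)-|x-y|$ has supremum $0$ on $\ccone\times\ccone$. Fix $q\in\cone$. For $\delta>0$ let $(x,y)$, depending on $\delta$, be a maximum point on $\ccone\times\ccone$ of
$$F_\delta(x,y):=F(x,y)-\delta|x-q|^2-\delta|y-q|^2 .$$
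Below, $o(1)$ refers to $\delta\to0$. We have $\max F_\delta\to0$, and the three terms of $F_\delta$ are nonpositive, so each of them tends to $0$ at $(x,y)$. With $a:=\mu w(x)$, $b:=w(y)$ and $\ell:=|x-y|$, this gives
\begin{equation}\label{small}
a-b=\ell+o(1),\qquad \delta|x-q|+\delta|y-q|=o(1).
\end{equation}
Therefore
$$w(x)-w(y)=(1-\mu)w(x)+a-b\ge(1-\mu)w_0+o(1).$$
It follows that $x\notin\overline\Omega$ for small $\delta$. By uniform continuity it also follows that $\ell$ stays bounded away from $0$. Put $e:=(x-y)/\ell$.

\textbf{Step 2:} Both points lie in $\ext$ when $\delta$ is small.

Suppose that $y\in\Gamma\cup\partial\Sigma$, and move $y$ along $\gamma_y$. The initial derivative of $w$ along this curve is zero: on $\Gamma$ this is the Neumann condition, and at the edge the curve stays in $\overline\Sigma$, where $w$ is constant. By \eqref{closer}, the initial derivative of $|x-y|$ is nonpositive and that of $|y-q|^2$ is negative. So $F_\delta$ increases, which is impossible. The same argument shows that $x\notin\Gamma$, and hence $x\in\ext$.

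Suppose that $y\in\Sigma\cup(\Omega\cap\ccone)$. Replacing $y$ by $y+te\in\ccone$, with $t>0$ small, increases $F_\delta$ by at least $t(1-\theta-2\delta|y-q|-\delta t)$. This is positive by \eqref{small}. Hence $y\in\ext$.

\textbf{Step 3:} We apply the second derivative test.

The first derivatives of $F_\delta$ vanish at $(x,y)$, so by \eqref{small}
\begin{equation}\label{first}
\mu\nabla w(x)=e+o(1),\qquad \nabla w(y)=e+o(1).
\end{equation}
In particular $w$ is $C^2$ near $x$ and near $y$. For all $\xi,\eta\in\R^n$, the second derivative of $t\mapsto F_\delta(x+t\xi,y+t\eta)$ at $0$ is nonpositive, that is,
$$\mu\nabla^2w(x)(\xi,\xi)-\nabla^2w(y)(\eta,\eta)\le\frac{|\xi-\eta|^2-\langle\xi-\eta,e\rangle^2}{\ell}+2\delta(|\xi|^2+|\eta|^2).$$
Choose an orthonormal basis $(e_i)$ with $e_n=e$. By \eqref{first} there are orthonormal bases $e_i'=e_i+o(1)$ and $e_i''=e_i+o(1)$ whose last vectors point along $\nabla w(x)$ and $\nabla w(y)$, respectively. Take $\xi=ae_i'$ and $\eta=be_i''$. Since $a$, $b$ and $1/\ell$ are bounded, the right side above is $(a-b)^2/\ell+o(1)$ for $i<n$, and $o(1)$ for $i=n$.

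Add these $n$ inequalities with weights $1,\dots,1,p-1$. Using \eqref{weq} at $x$ and at $y$, we get
$$m\big(a\,|\mu\nabla w(x)|^2-b\,|\nabla w(y)|^2\big)\le(n-1)\frac{(a-b)^2}{\ell}+o(1).$$
By \eqref{small} and \eqref{first}, this says $m\ell\le(n-1)\ell+o(1)$. But $m>n-1$ and $\ell$ is bounded away from $0$, a contradiction.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec4}

Let $u$ be a weak solution of \eqref{pde} and \eqref{over}. Replacing $u(x)$ by $u(Rx)$, we may assume that $R=1$ and $C=k$. Since $u\le1$, we then have $\nabla u=-k\nu$ on $\Sigma$. Let $\kappa_1,\dots,\kappa_{n-1}$ be the principal curvatures of $\Sigma$, that is, the eigenvalues of $d\nu$, and let $H=\sum_i\kappa_i$.

\begin{lemma}\label{mean}
We have $H\ge n-1$ on $\Sigma$.
\end{lemma}

\begin{proof}
The function $v=u^{-1/k}$ is $C^2$ up to $\Sigma$, where $v=1$ and $\nabla v=\nu$. So \eqref{weq} with $\varepsilon=0$ gives $H+(p-1)v_{\nu\nu}=n-1$ on $\Sigma$. By Theorem \ref{lip}, $|\nabla v|\le1$ in $\ext$, and equality holds on $\Sigma$. Hence $v_{\nu\nu}=\frac12\partial_\nu|\nabla v|^2\le0$.
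\end{proof}

Next comes the Poho\v{z}aev identity. We derive it by an inner variation, so that critical points of $u$ need no special treatment.

\begin{lemma}\label{poh}
We have $\HH^{n-1}(\Sigma)=n\,\HH^n(\Omega\cap\cone)$.
\end{lemma}

\begin{proof}
Theorem \ref{lip} and Lemma \ref{barrier} give $|\nabla u|\le ku^{1+1/k}\le k(\rho/|x|)^{k+1}$ in $\ext$. As $p(k+1)=n+k$, the energy $\int_{\ext}|\nabla u|^p\,dx$ is finite, and the vector field
$$X:=|\nabla u|^p\,x-\big(p\langle x,\nabla u\rangle+(n-p)u\big)|\nabla u|^{p-2}\nabla u$$
is bounded and is $O(|x|^{1-n-k})$ at infinity.

Let $\varphi\in C_c^1(\R^n\setminus\overline\Omega)$. For small $|t|$, the map $\Psi_t(x)=(1+t\varphi(x))x$ is a diffeomorphism of $\ext$ that is the identity near $\Sigma$ and near infinity. By \eqref{weak} and the convexity of $|\cdot|^p$, the energy
$$\int_{\ext}|\nabla(u\circ\Psi_t^{-1})|^p\,dx=\int_{\ext}|(D\Psi_t)^{-T}\nabla u|^p\det D\Psi_t\,dx$$
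is least at $t=0$. Its derivative there is
$$\int_{\ext}\Big((n-p)\varphi|\nabla u|^p+\big\langle|\nabla u|^px-p\langle x,\nabla u\rangle|\nabla u|^{p-2}\nabla u,\nabla\varphi\big\rangle\Big)dx=0 .$$
Subtracting $n-p$ times \eqref{weak}, tested with $\varphi u$, we obtain
\begin{equation}\label{divfree}
\int_{\ext}\langle X,\nabla\varphi\rangle\,dx=0 .
\end{equation}

Fix a smooth function $\zeta$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. In \eqref{divfree} take
$$\varphi(x)=\zeta\big(\dist(x,\Omega)/s\big)-\zeta(|x|/r),$$
with $s$ small and $r$ large. The second term contributes $O(r^{-k})$. In normal coordinates along $\partial\Omega$, the first contributes
$$\int_{\partial\Omega}\int_1^2\zeta'(t)\,\big\langle(\chi_{\cone}X)(y+st\nu(y)),\nu(y)\big\rangle\,(1+O(s))\,dt\,d\HH^{n-1}(y).$$
The field $X$ is bounded and continuous up to $\Sigma$, and $\HH^{n-1}(\partial\Sigma)=0$. So, letting $r\to\infty$ and $s\to0$, dominated convergence gives
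$$0=\int_\Sigma\langle X,\nu\rangle\,d\HH^{n-1}=(p-1)k^p\int_\Sigma\big(1-\langle x,\nu\rangle\big)\,d\HH^{n-1}.$$
Finally, $\int_\Sigma\langle x,\nu\rangle\,d\HH^{n-1}=n\,\HH^n(\Omega\cap\cone)$ by the divergence theorem and \eqref{convex}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Proposition \ref{model} is the ``if'' part. We prove the converse, keeping the normalization $R=1$.

\textbf{Step 1:} We find the centre.

Let $\Phi(y,t):=y-t\nu(y)$ and
$$A:=\{(y,t)\in\Sigma\times(0,\infty):\ \Phi(y,t)\in\Omega\cap\cone,\ d(\Phi(y,t))=t\}.$$
Given $x\in\Omega\cap\cone$, let $y$ be a nearest point of $\overline\Sigma$. By \eqref{closer}, $y$ is not on the edge. The segment from $x$ to $y$ lies in $\cone$ and meets $\partial\Omega$ only at $y$, so $x=y-d(x)\nu(y)$. Thus $\Phi(A)=\Omega\cap\cone$.

If $(y,t)\in A$, then $y$ minimizes the distance from $\Phi(y,t)$ on $\Sigma$, so $1-t\kappa_i(y)\ge0$ for every $i$. Lemma \ref{mean} then gives $t\le1$. Together with the arithmetic-geometric mean inequality, it also bounds the Jacobian of $\Phi$ on $A$:
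$$0\le\prod_{i=1}^{n-1}(1-t\kappa_i)\le\Big(1-\frac{tH}{n-1}\Big)^{n-1}\le(1-t)^{n-1}.$$
By the area formula,
$$\HH^n(\Omega\cap\cone)\le\int_A(1-t)^{n-1}\,dt\,d\HH^{n-1}\le\frac1n\,\HH^{n-1}(\Sigma).$$
The two ends are equal by Lemma \ref{poh}. Hence $A$ has full measure in $\Sigma\times(0,1)$, and so is dense there. Fix $y_0\in\Sigma$ and put $z:=y_0-\nu(y_0)$. Approximating $(y_0,1)$ by points of $A$, we get $z\in\overline\Omega\cap\ccone$ and $d(z)=1$. In particular $z\in\Omega\cap\ccone$.

\textbf{Step 2:} We identify $u$.

Let $U(x):=|x-z|^{-k}$ and $h:=u-U$. Lemma \ref{barrier} gives $h\ge0$ in $\ext$. Moreover $h(y_0)=0$ and $\nabla h(y_0)=0$, since $\nabla U(y_0)=-k\nu(y_0)$.

Near any point of $\ext\cup\Sigma$ at which $\nabla h=0$, both $u$ and $U$ are $C^2$ and have nonzero gradient. Subtracting their equations shows that there $h$ solves a linear, uniformly elliptic equation $a_{ij}h_{ij}+b_ih_i=0$ with bounded coefficients. By Hopf's boundary point lemma at $y_0$, the function $h$ vanishes somewhere in $\ext$. At each such zero we have $\nabla h=0$, so the zero set is open by the strong maximum principle \cite[Lemma 3.4 and Theorem 3.5]{GT}. Since $\ext$ is connected, $u=U$.

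\textbf{Step 3:} We identify $z$ and $\Sigma$.

The Neumann condition for $U$ and \eqref{convex} give $\langle z,\nu_\Gamma\rangle=0$ on $\Gamma$. The normal $\nu_\Gamma$ is constant along rays, so this holds on all of $\partial\cone\setminus\{O\}$. As $\ccone$ is the intersection of the half-spaces $\{x:\langle x,\nu_\Gamma(y)\rangle\le0\}$ over $y\in\partial\cone\setminus\{O\}$, we get $\cone+\R z=\cone$. Suppose that $z\ne O$ and $\cone\neq\R^n$. Then $\partial\cone$ is smooth at $z$, hence by translation at $O$, and so $\cone$ is a half-space.

Finally, $u=U$ gives $\Sigma\subset\partial B_1(z)$ and $\ext\subset\cone\setminus\overline{B_1(z)}$. The last set is connected, because $z$ is a vertex of $\cone$, and it does not meet $\partial\ext\cap\cone=\Sigma$. It therefore equals $\ext$, and $\overline\Sigma=\partial B_1(z)\cap\ccone$.
\end{proof}

\end{document}
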